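\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.19in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Rc{\mathrm{Rc}}
\def\BK{\mathrm{BK}}
\def\He{\mathrm{Hess}\,}
\def\id{\mathrm{Id}}
\def\re{\mathrm{Re}\,}
\def\lie{\mathcal{L}}
\def\CH{\mathbb{CH}}

\begin{document}

\title[Harmonic functions and Sasakian cusps]{Harmonic Functions, Sasakian Cusps, and Sharp Gradient Estimates on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive harmonic function $f$ on complex hyperbolic $n$-space satisfies $|\nabla\log f|\le 2n$. We prove the same bound on every complete K\"ahler manifold whose bisectional curvature is at least that of complex hyperbolic space. This is the sharp K\"ahler form of Yau's gradient estimate, and it is the trace of a sharp inequality for the complex Hessian of $\log f$. Equality at one point forces $f$ to be isoparametric with Sasakian level sets, which leads to a classification of the extremal manifolds. We also show that the bound fails under the corresponding Ricci condition, even for K\"ahler--Einstein metrics, in every complex dimension $n\ge2$.
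\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian manifold of dimension $N$ with $\Rc\ge-(N-1)K$, $K\geq 0$. The gradient estimate of Yau \cite{Y} and Cheng--Yau \cite{CY}, with the constant found by P. Li and J. Wang \cite{LW02}, says that a positive harmonic function obeys
\begin{equation}\label{yau}
|\nabla\log f|\le (N-1)\sqrt K .
\end{equation}
The Poisson kernel of real hyperbolic space shows that this is optimal.

For a K\"ahler manifold of complex dimension $n\ge 2$, the natural model is complex hyperbolic space $\CH^n$. We normalize its holomorphic sectional curvature to be $-4$, so that $\Rc=-2(n+1)g$. Its Poisson kernel has $|\nabla\log f|=2n$, whereas (\ref{yau}) only gives $\sqrt{4n^2+2n-2}$. This raises the question whether
\begin{equation}\label{question}
|\nabla \log f|\le 2n
\end{equation}
holds for positive harmonic functions on a complete K\"ahler manifold whose curvature is bounded below by that of $\CH^n$. The hypothesis has two standard forms. One is the Ricci bound $\Rc\ge-2(n+1)$. The other is the bisectional bound $\BK\ge-1$ of Li--Wang \cite{LW05}, recalled in (\ref{BK}).

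Several consequences of (\ref{question}) are known. Li and Wang \cite{LW05} proved that the bottom of the spectrum is at most $n^2$ when $\BK\ge-1$, and O. Munteanu \cite{Mu} extended this to the Ricci bound. Under the Ricci bound, Munteanu and L. Wang \cite{MW} obtained an integral version of (\ref{question}) with the constant $2n$. On the pointwise side, G. Liu \cite[Theorem 4]{Liu} lowered the constant in (\ref{yau}) by a non-explicit amount depending on $n$. To our knowledge, (\ref{question}) itself has remained open under either hypothesis. We decide both cases.

Our first result covers eigenfunctions as well. By \cite{LW05}, the restriction $\lambda\le n^2$ in it is automatic. Manifolds are connected, and $n\geq 2$ throughout.

\begin{theorem}\label{main1}
Let $(M,g,J)$ be a complete K\"ahler manifold of complex dimension $n$ with $\BK\ge-1$. Let $f>0$ satisfy $\Delta f=-\lambda f$ for a constant $\lambda\le n^2$, and put
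\[\mu=\tfrac12\big(n+\sqrt{n^2-\lambda}\,\big).\]
Then, as Hermitian forms,
\begin{equation}\label{matrix}
-\mu\, g_{i\bar j}\ \le\ \partial_i\partial_{\bar j}\log f\ \le\ \big(\mu^2-\mu-\tfrac14|\nabla\log f|^2\big)\,g_{i\bar j}.
\end{equation}
Consequently, $|\nabla\log f|\le 2\mu=n+\sqrt{n^2-\lambda}$.
\end{theorem}

\begin{corollary}\label{harnack}
On such a manifold, every positive harmonic function satisfies (\ref{question}), and $f(x)\le e^{2n\,d(x,y)}f(y)$ for all $x,y\in M$.
\end{corollary}

\begin{remark}
No upper bound on the curvature is assumed. The lower bound in (\ref{matrix}) is an elliptic relative of the matrix Harnack estimate of H.-D. Cao and L. Ni \cite{CN}, which concerns the heat equation when $\BK\ge0$.
\end{remark}

The case of equality belongs to contact geometry. Recall that an almost contact metric manifold $(\Sigma,\zeta,\eta,\Phi,g_\Sigma)$ is Sasakian if
\begin{equation}\label{sasaki}
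(\nabla_X\Phi)Y=g_\Sigma(X,Y)\zeta-\eta(Y)X .
\end{equation}
Then $g_\Sigma=\eta\otimes\eta+g^\perp$, where $g^\perp$ is a K\"ahler metric transverse to $\zeta$.

\begin{definition}\label{cusp}
The \emph{cusp} over a Sasakian manifold $\Sigma$ is $\mathbb{R}\times\Sigma$ with
\[g=dt^2+e^{4t}\eta\otimes\eta+e^{2t}g^\perp,\qquad J\partial_t=-e^{-2t}\zeta,\qquad J=\Phi\ \text{ on }\ker\eta\subset T\Sigma .\]
\end{definition}

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, suppose that $|\nabla\log f|=2\mu$ at one point. Then $M$ is the cusp over a complete Sasakian manifold with nonnegative transverse bisectional curvature, and $f=e^{-2\mu t}$.

Conversely, every such cusp is a complete K\"ahler manifold with $\BK\ge-1$. On it, $f=e^{-2\mu t}$ solves $\Delta f=-\lambda f$ and gives equality in all the estimates of Theorem \ref{main1}.
\end{theorem}

\begin{remark}
The cusp over the Heisenberg group is $\CH^n$, and the cusp over the round sphere $\mathbb{S}^{2n-1}$ is an extremal manifold with two ends. Metrics of this shape occur in the splitting theorem of Li--Wang \cite{LW09}.
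\end{remark}

The answer under the Ricci bound is negative.

\begin{theorem}\label{main3}
Let $n\ge2$ and let $\beta>1$ be sufficiently close to $1$. The domain
\[E_\beta=\{(z,w)\in\mathbb{C}^{n-1}\times\mathbb{C}:\ |z|^2+|w|^{2/\beta}<1\}\]
carries a complete K\"ahler metric with $\Rc=-2(n+1)g$ and a positive harmonic function $f$ such that $|\nabla\log f|>2n$ along $\{w=0\}$.
\end{theorem}

\begin{remark}
The metric is the one studied by J. Bland \cite{Bl}; the new point is the harmonic function. The theorem shows that the integral estimate of \cite{MW} has no pointwise counterpart with the same constant. We do not determine the best constant under the Ricci bound.
\end{remark}

The case of equality uses a criterion found in H. Tran's work \cite{Tr} on K\"ahler--Ricci solitons with isoparametric potential, that is, with $|\nabla f|$ and $\Delta f$ functions of $f$. There, level sets with shape operator $a\,\id+b\,\zeta\otimes\eta$ are recognized as deformed Sasakian manifolds. The metric is then given by Calabi's ansatz, which ends in a nut, a bolt, or a cusp.

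An extremal for our problem is isoparametric and has the same structure. For $u=\log f$, the shape operator of a cusp is encoded by the vanishing of two tensors,
\begin{equation}\label{TS}
T_{i\bar j}=u_{i\bar j}+\mu g_{i\bar j},\qquad S_{ij}=\nabla_i\nabla_ju-\mu^{-1}u_iu_j .
\end{equation}
We apply the maximum principle to $T$, with a test vector field chosen so that the remaining second derivatives assemble into components of $S$. The counterexample comes from the same ansatz, with a bolt in place of the cusp.

The paper is arranged as follows. Section \ref{prelim} fixes conventions. Section \ref{hessian} proves Theorem \ref{main1} and Corollary \ref{harnack}. Section \ref{contact} identifies the Sasakian structure and proves Theorem \ref{main2}. Section \ref{einstein} constructs the example of Theorem \ref{main3}.

\section{Preliminaries}\label{prelim}

\subsection{K\"ahler Conventions}
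We write $g=\re(g_{i\bar j}\,dz^i\otimes d\bar z^j)$, so that
\[\Box:=g^{i\bar j}\partial_i\partial_{\bar j}=\tfrac14\Delta,\qquad |\partial u|^2:=g^{i\bar j}u_iu_{\bar j}=\tfrac14|\nabla u|^2 .\]
At the center of holomorphic normal coordinates, $g_{i\bar j}=\delta_{ij}$, the first derivatives of the metric vanish, and
\begin{equation}\label{normal}
\partial_i\partial_{\bar j}g_{k\bar l}=-R_{i\bar jk\bar l},\qquad \partial_i\partial_{\bar j}g^{k\bar l}=R_{i\bar jl\bar k}.
\end{equation}
The condition $\BK\ge-1$ means that, for all $(1,0)$-vectors $v$ and $w$,
\begin{equation}\label{BK}
R(v,\bar v,w,\bar w)\ge-\big(|v|^2|w|^2+|\langle v,w\rangle|^2\big).
\end{equation}
Equality holds on $\CH^n$, where $g_{i\bar j}=-\partial_i\partial_{\bar j}\log(1-|z|^2)$. Tracing gives $R_{i\bar j}\ge-(n+1)g_{i\bar j}$, which is $\Rc\ge-2(n+1)$.

For $f$ as in Theorem \ref{main1}, put $u=\log f$ and $\kappa=\lambda/4=\mu(n-\mu)$. Then
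\begin{equation}\label{eq}
g^{k\bar l}\big(u_{k\bar l}+u_ku_{\bar l}\big)=-\kappa .
\end{equation}
With $P=|\partial u|^2$, the Bochner formula reads, in a unitary frame,
\begin{equation}\label{bochner}
\Box P+2\re\sum_k P_ku_{\bar k}=\sum_{j,k}\big(|\nabla_j\nabla_ku|^2+|u_{j\bar k}|^2+R_{j\bar k}u_{\bar j}u_k\big).
\end{equation}

\subsection{Sasakian Hypersurfaces}
Consider a real hypersurface of a K\"ahler manifold, with unit normal $V$ and shape operator $AX=\nabla_XV$. It inherits the almost contact metric structure
\[\zeta=-JV,\qquad \eta=g(\zeta,\cdot),\qquad \Phi=J-\eta(\cdot)V .\]

\begin{lemma}\label{shape}
If $A=\id+b\,\zeta\otimes\eta$ for some function $b$, then the hypersurface is Sasakian.
\end{lemma}
\begin{proof}
The tangential part of $\nabla J=0$ is $(\nabla_X\Phi)Y=g(AX,Y)\zeta-\eta(Y)AX$. The terms containing $b$ cancel, and (\ref{sasaki}) remains.
\end{proof}

This is the classical case of \cite[Theorem 1.6]{Tr}. We use two more standard facts about a Sasakian manifold \cite{BG}. First, the metric cone $dr^2+r^2g_\Sigma$ is K\"ahler, with $J(r\partial_r)=-\zeta$ and $J=\Phi$ on $\ker\eta$. Its K\"ahler form is a constant multiple of $d(r^2\eta)$. Second, for a unit vector $X\perp\zeta$, the sectional curvatures of $g_\Sigma$ and $g^\perp$ are related by
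\begin{equation}\label{oneill}
K^\Sigma(X,\Phi X)=K^\perp(X,\Phi X)-3 .
\end{equation}

\subsection{Distance Functions}
Let $M$ be complete with $\Rc\ge-2(n+1)$. Fix $p\in M$, and set $r=d(p,\cdot)$ and $\rho=\log\cosh r$.

\begin{lemma}\label{calabi}
Near every point $x$ there is a smooth function $\tilde\rho\ge\rho$ such that, at $x$,
\[\tilde\rho=\rho,\qquad|\nabla\tilde\rho|\le1,\qquad\Delta\tilde\rho\le C(n).\]
\end{lemma}
\begin{proof}
For $x=p$, take $\rho$ itself. Otherwise we follow Calabi \cite{Ca58}. Let $q$ be the midpoint of a minimizing geodesic from $p$ to $x$, and put $\tilde r=d(p,q)+d(q,\cdot)$. This function is smooth near $x$, is at least $r$, and equals $r$ at $x$. The Laplacian comparison theorem gives $\Delta\tilde r\le C(n)(1+1/r)$ at $x$. Take $\tilde\rho=\log\cosh\tilde r$.
\end{proof}

\section{The Complex Hessian}\label{hessian}

In this section, $\BK\ge-1$ and $u$ solves (\ref{eq}). The main step is a computation at a point where the complex Hessian touches a barrier. It starts as in \cite{CN}, but negative curvature produces an additional term $|u_1|^2$ of the wrong sign. We remove this term by extending the null vector with a nonzero first derivative. That freedom in the tensor maximum principle was exploited by R. Hamilton \cite{Ha} and B. Andrews \cite{An}.

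\begin{lemma}\label{key}
Let $m>0$ be a smooth function near $x$. Suppose that $T_{i\bar j}=u_{i\bar j}+mg_{i\bar j}$ is nonnegative near $x$ and has a unit null vector $e_1$ at $x$. Then, at $x$, we have $|\partial u|^2\le nm-\kappa$ and
\begin{equation}\label{keyineq}
(m^2-nm+\kappa)\Big(1+\frac{|u_1|^2}{m^2}\Big)+\sum_k\Big|u_{1k}-\frac{u_1u_k}{m}\Big|^2\le\Box m+2\Big(1+\frac1m\Big)|\partial u|\,|\partial m|,
\end{equation}
where subscripts are partial derivatives in normal coordinates at $x$ with $\partial_1=e_1$.
\end{lemma}

\begin{proof}
All formulas are evaluated at $x$. Since $T\geq0$ and $T_{1\bar1}$ attains its minimum value $0$ at $x$, we have
\begin{equation}\label{first}
u_{1\bar k}=-m\delta_{1k},\qquad u_{1\bar1k}=-m_k .
\end{equation}
By (\ref{eq}),
\begin{equation}\label{trace}
0\le\sum_kT_{k\bar k}=nm-\kappa-|\partial u|^2,
\end{equation}
which is the first assertion.

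For a constant $c\in\mathbb{C}$, consider the holomorphic vector field
\[Z=\partial_1+c\sum_kz^k\partial_k .\]
The function $T(Z,\bar Z)$ is nonnegative and vanishes at $x$. Therefore
\begin{equation}\label{test}
0\le\Box\big(T(Z,\bar Z)\big)=\sum_k\partial_k\partial_{\bar k}T_{1\bar1}+2\re\Big(c\sum_k\partial_{\bar k}T_{k\bar1}\Big)+|c|^2\sum_kT_{k\bar k}.
\end{equation}
We compute the first two terms on the right.

Apply $\partial_1\partial_{\bar1}$ to (\ref{eq}), and use (\ref{normal}) and (\ref{first}):
\[\sum_ku_{1\bar1k\bar k}=-\sum_{k,l}R_{1\bar1l\bar k}\big(u_{k\bar l}+u_ku_{\bar l}\big)+2\re\sum_km_ku_{\bar k}-\sum_k|u_{1k}|^2-m^2 .\]
Also, $\sum_k\partial_k\partial_{\bar k}(mg_{1\bar1})=\Box m-m\sum_kR_{1\bar1k\bar k}$. When these are added, the curvature terms combine to $-\sum_{k,l}R_{1\bar1l\bar k}N_{k\bar l}$, where
\[N_{k\bar l}=T_{k\bar l}+u_ku_{\bar l}.\]
The form $N$ is nonnegative, its trace is $nm-\kappa$, and $N_{1\bar1}=|u_1|^2$. Writing $N$ as a sum of nonnegative forms of rank one, we get from (\ref{BK})
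\[-\sum_{k,l}R_{1\bar1l\bar k}N_{k\bar l}\le nm-\kappa+|u_1|^2 .\]
Hence
\begin{equation}\label{second}
\sum_k\partial_k\partial_{\bar k}T_{1\bar1}\le nm-\kappa-m^2+|u_1|^2-\sum_k|u_{1k}|^2+\Box m+2|\partial u|\,|\partial m| .
\end{equation}

Next, apply $\partial_{\bar1}$ to (\ref{eq}) and use (\ref{first}):
\begin{equation}\label{div}
\sum_k\partial_{\bar k}T_{k\bar1}=\sum_ku_{k\bar k\bar1}+m_{\bar1}=mu_{\bar1}-\sum_ku_k\overline{u_{1k}}+m_{\bar1}.
\end{equation}

Insert (\ref{trace}), (\ref{second}), and (\ref{div}) into (\ref{test}). Three of the terms form a square:
\[-\sum_k|u_{1k}|^2-2\re\Big(c\sum_ku_k\overline{u_{1k}}\Big)-|c|^2|\partial u|^2=-\sum_k|u_{1k}+cu_k|^2 .\]
We obtain
\begin{align*}
0\le{}& nm-\kappa-m^2+|u_1|^2+2m\re(cu_{\bar1})+|c|^2(nm-\kappa)\\
&-\sum_k|u_{1k}+cu_k|^2+\Box m+2\big(|\partial u|+|c|\big)|\partial m| .
\end{align*}
Choose $c=-u_1/m$. The first line becomes $(nm-\kappa-m^2)(1+|u_1|^2/m^2)$, and (\ref{keyineq}) follows.
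\end{proof}

It remains to localize.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\nu$ denote the largest eigenvalue of $-u_{i\bar j}$ with respect to $g_{i\bar j}$. It is a continuous function. Suppose that $\nu(p)=\mu+\delta$ for some point $p$ and some $\delta>0$.

For $R\ge1$, define $\psi=(1-\rho/R)^{-2}$ on the relatively compact set $\{\rho<R\}$. The quotient $\nu/\psi$ tends to $0$ at the boundary of this set. It therefore attains its maximum $m_0$ at an interior point $x$, and
\[m_0\ge\nu(p)=\mu+\delta>1 .\]
Take $\tilde\rho$ from Lemma \ref{calabi} and put $m=m_0(1-\tilde\rho/R)^{-2}$. Near $x$ we have $m\ge m_0\psi\ge\nu$, with equality at $x$. Thus Lemma \ref{key} applies.

At $x$ we have $m\ge m_0>1$ and $1\leq\psi\le m$. With constants $C$ depending only on $n$ and $\lambda$,
\[|\partial m|\le\frac{Cm_0\psi^{3/2}}{R}\le\frac{Cm^{3/2}}{R},\qquad \Box m\le\frac{Cm_0\psi^2}{R}\le\frac{Cm^2}{R},\qquad|\partial u|\le Cm^{1/2}.\]
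So the right side of (\ref{keyineq}) is at most $Cm^2/R$. On the other hand, $n-\mu\le\mu$ and $m\ge\mu+\delta$, which give
\[m^2-nm+\kappa=(m-\mu)\big(m-(n-\mu)\big)\ge(m-\mu)^2\ge\Big(\frac{\delta}{\mu+\delta}\Big)^2m^2 .\]
For large $R$, this contradicts (\ref{keyineq}).

Hence the tensor $T$ of (\ref{TS}) is nonnegative, which is the lower bound in (\ref{matrix}). By (\ref{eq}), its trace is
\begin{equation}\label{tau}
\tau:=n\mu-\kappa-|\partial u|^2=\mu^2-|\partial u|^2 .
\end{equation}
The inequality $T_{i\bar j}\le\tau g_{i\bar j}$ is the upper bound in (\ref{matrix}), and $\tau\ge0$ is the gradient estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harnack}]
For $\lambda=0$ we have $\mu=n$. The second statement follows by integrating (\ref{question}) along a minimizing geodesic.
\end{proof}

\section{Equality and Contact Structures}\label{contact}

We first show that equality spreads from one point to the whole manifold.

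\begin{lemma}\label{strong}
In the setting of Theorem \ref{main1}, if $\tau$ vanishes somewhere, then $\tau$, $T$, and $S$ vanish identically.
\end{lemma}
\begin{proof}
Work in a unitary frame, and write $u_{jk}=\nabla_j\nabla_ku$. Recall that $P=\mu^2-\tau$, $0\le\tau\le\mu^2$, and $0\le T\le\tau g$. Differentiating $P$ gives
\[\sum_ku_{jk}u_{\bar k}=P_j+\mu u_j-\sum_kT_{j\bar k}u_k .\]
Expanding $|S|^2$, we deduce
\begin{align*}
\sum_{j,k}|u_{jk}|^2&=|S|^2+\frac2\mu\re\sum_jP_ju_{\bar j}-\frac2\mu\sum_{j,k}T_{j\bar k}u_{\bar j}u_k+2P-\frac{P^2}{\mu^2}\\
&\ge|S|^2+\frac2\mu\re\sum_jP_ju_{\bar j}-2\mu\tau+\mu^2-\tau .
\end{align*}
Here we used $2P-P^2/\mu^2=\mu^2-\tau^2/\mu^2$. Moreover,
\[\sum_{j,k}|u_{j\bar k}|^2\ge n\mu^2-2\mu\tau,\qquad\sum_{j,k}R_{j\bar k}u_{\bar j}u_k\ge-(n+1)\mu^2 .\]
Substituting into (\ref{bochner}) yields
\[\Box\tau+2\Big(1-\frac1\mu\Big)\re\sum_j\tau_ju_{\bar j}-(4\mu+1)\tau\le-|S|^2 .\]
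By the strong maximum principle, $\tau\equiv0$. Then $T\equiv0$, and the last inequality gives $S\equiv0$.
\end{proof}

For a function $t$ with $|\nabla t|=1$, put $\zeta=-J\nabla t$ and $\eta=g(\zeta,\cdot)=dt\circ J$. We consider the equation
\begin{equation}\label{horo}
\He t=g-dt\otimes dt+\eta\otimes\eta,
\end{equation}
which is satisfied by the Busemann functions of $\CH^n$.

\begin{lemma}\label{structure}
Let $M$ be a complete K\"ahler manifold, and let $t$ satisfy $|\nabla t|=1$ and (\ref{horo}). Then $\Sigma=\{t=0\}$ is a complete Sasakian manifold, and $M$ is the cusp over $\Sigma$. Moreover, $\BK\ge-1$ if and only if the transverse bisectional curvature of $\Sigma$ is nonnegative.
\end{lemma}
\begin{proof}
The field $V=\nabla t$ is complete, and its flow identifies $M$ with $\mathbb{R}\times\Sigma$. Equation (\ref{horo}) says that
\begin{equation}\label{nablaV}
\nabla_XV=X-dt(X)V+\eta(X)\zeta .
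\end{equation}
Each level set thus has shape operator $\id+\zeta\otimes\eta$, and is Sasakian by Lemma \ref{shape}. It is complete because it is closed in $M$.

Let $g^\perp=g-dt\otimes dt-\eta\otimes\eta$ and $\mathcal{H}=\ker dt\cap\ker\eta$. From (\ref{nablaV}) and $\nabla J=0$,
\[\lie_V\eta=2\eta,\qquad\lie_V\zeta=-2\zeta,\qquad\lie_Vg^\perp=2g^\perp,\qquad(\lie_VJ)|_{\mathcal H}=0 .\]
Integrating along the flow gives the structure of Definition \ref{cusp}.

Next, set
\[\hat R_{i\bar jk\bar l}=R_{i\bar jk\bar l}+g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}.\]
This is the difference between the curvature tensors of $M$ and $\CH^n$, and $\BK\ge-1$ means that $\hat R$ has nonnegative bisectional curvature. Differentiating (\ref{nablaV}) expresses $R(X,Y)V$ algebraically through $g$, $J$, and $V$. The expression is the same as for a Busemann function of $\CH^n$. Hence $\hat R$ vanishes whenever one of its arguments is $V$, and by $J$-invariance also whenever one is $\zeta$.

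For a unit vector $X\in\mathcal H$, the Gauss equation and (\ref{oneill}) give
\[K(X,JX)+4=K^\perp(X,JX),\]
where $K^\perp$ refers to the level set through the point. A K\"ahler curvature tensor is determined by its holomorphic sectional curvatures, so $\hat R$ agrees on $\mathcal H$ with the transverse curvature tensor. The transverse metrics of the level sets are constant multiples of one another, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By (\ref{tau}) and Lemma \ref{strong}, $|\nabla u|\equiv2\mu$ and $T=S=0$. In particular, $u$ is isoparametric. The function $t=-u/(2\mu)$ has unit gradient. For a real vector $X$ with components $X^i=dz^i(X)$,
\begin{align*}
\He u(X,X)&=2u_{i\bar j}X^i\overline{X^j}+2\re\big(X^iX^j\nabla_i\nabla_ju\big)\\
&=-2\mu|X|^2+\frac{1}{2\mu}\big(du(X)^2-du(JX)^2\big).
\end{align*}
This is (\ref{horo}), and Lemma \ref{structure} proves the first part.

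Conversely, let $\Sigma$ be a complete Sasakian manifold. The almost complex structure of Definition \ref{cusp} is that of the metric cone, written in the variable $t$ defined by $dr/r=e^{-2t}dt$. It is therefore integrable. The fundamental form is a constant multiple of $d(e^{2t}\eta)$, so the metric is K\"ahler. It is complete because the metrics of the slices are uniformly equivalent on bounded intervals of $t$.

Computing $\He t=\frac12\lie_{\partial_t}g$ gives (\ref{horo}). By Lemma \ref{structure}, $\BK\ge-1$ when the transverse bisectional curvature is nonnegative. Finally, $\Delta t=2n$, so $f=e^{-2\mu t}$ satisfies
\[\Delta f=4\mu(\mu-n)f=-\lambda f,\qquad|\nabla\log f|=2\mu .\]
The two bounds in (\ref{matrix}) then coincide.
\end{proof}

\section{Einstein Metrics}\label{einstein}

We now use Calabi's ansatz \cite{Ca79} over $\CH^{n-1}$. Fix $\epsilon>0$ and put
\[x_0=1+\epsilon,\qquad\beta=1+(n+1)\epsilon,\qquad Q(x)=x^2-x-\epsilon x_0^nx^{1-n}.\]
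Then
\begin{equation}\label{Q}
(x^{n-1}Q)'=x^{n-1}\big((n+1)x-n\big),\qquad Q(x_0)=0,\qquad Q'(x_0)=\beta,
\end{equation}
and $Q>0$ on $(x_0,\infty)$.

Let $h=-\log(1-|z|^2)$ be the K\"ahler potential of $\CH^{n-1}$. On $E_\beta\setminus\{w=0\}$, the function
\[\theta=\beta^{-1}\log|w|^2+h\]
is negative. Define a function $x$ and a Hermitian metric there by
\begin{equation}\label{metric}
\theta=-\int_x^\infty\frac{d\xi}{Q(\xi)},\qquad g_{i\bar j}=x\,h_{i\bar j}+Q(x)\,\theta_i\theta_{\bar j}.
\end{equation}

\begin{lemma}\label{KE}
The function $x$ extends smoothly to $E_\beta$, with $x=x_0$ and $dx=0$ along $\{w=0\}$. The metric extends to a complete K\"ahler metric with $\Rc=-2(n+1)g$. For functions $Y(z)$ and $F(x)$,
\begin{equation}\label{separate}
\Box(YF)=\frac{F}{x}\,\Box_hY+\frac{Y}{x^{n-1}}\big(x^{n-1}QF'\big)',\qquad|\partial Y|^2=\frac{|\partial Y|_h^2}{x}.
\end{equation}
\end{lemma}
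\begin{proof}
By (\ref{Q}), $e^{\beta\theta}$ is $x-x_0$ times a positive analytic function of $x\in[x_0,\infty)$. So $x$ is an analytic function, with positive derivative, of $e^{\beta\theta}=|w|^2e^{\beta h}\in[0,1)$. In particular, $Q/|w|^2$ is smooth and positive on $E_\beta$. The second term of the metric equals
\[\frac{Q}{\beta^2|w|^2}\,|dw+\beta w\,\partial h|^2,\]
so the metric is smooth and positive across $\{w=0\}$.

Since $dx/d\theta=Q$, we have $g_{i\bar j}=\partial_i\partial_{\bar j}\Psi(\theta)$ with $\Psi'=x$. Thus $g$ is K\"ahler, and
\[\det(g_{i\bar j})=\beta^{-2}|w|^{-2}x^{n-1}Q\,e^{nh}.\]
By (\ref{Q}), $\log(x^{n-1}Q)=(n+1)\Psi-n\theta+\mathrm{const}$. The functions $h-\theta$ and $\log|w|^2$ are pluriharmonic for $w\ne0$. It follows that $R_{i\bar j}=-(n+1)g_{i\bar j}$.

The form $\partial\theta$ is orthogonal to the forms $dz^i$, and $|\partial\theta|^2=1/Q$. Hence
\[|\partial x|^2=Q,\qquad\Box x=Q'+(n-1)Q/x,\]
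and (\ref{separate}) follows. Finally, $|\partial\log x|^2=Q/x^2\le1$, and the projection to $\CH^{n-1}$ does not increase lengths. On a bounded set, therefore, $x$ is bounded and $z$ stays in a compact subset of the ball. Such a set is relatively compact in $E_\beta$, so $g$ is complete.
\end{proof}

In the variable $X=x/x_0$, we have $x^{n-1}Q=x_0^n\,p(X)$, where
\[p(X)=X^n(X-1)+\epsilon(X^{n+1}-1).\]
Set
\begin{equation}\label{sigma}
k=\frac{n(n+1)}{2n+1},\qquad\sigma=n+(n+1)k\epsilon-nk^2\epsilon^2 .
\end{equation}

\begin{lemma}\label{ode}
The equation $(pF')'+\sigma X^{n-2}F=0$ has a positive analytic solution on $[1,\infty)$.
\end{lemma}
\begin{proof}
The polynomial $p$ has a simple zero at $X=1$ and is positive for $X>1$. The Frobenius method gives an analytic solution with $F(1)=1$, and it extends to $[1,\infty)$. To see that it has no zero, let
\[G=k\big(X^{-1}-X^{n-1}\big),\qquad W=\frac{np}{X}+\epsilon G .\]
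Then $W(1)=0$, and direct computation gives
\begin{align*}
\Big(\frac{np}{X}\Big)'-\frac{n^2p}{X^2}&=nX^{n-2}+\epsilon\, n(n+1)X^{-2},\\
G'-\frac{2nG}{X}&=(n+1)kX^{n-2}-(2n+1)kX^{-2}.
\end{align*}
By the choice of $k$, the multiples of $X^{-2}$ cancel in
\[W'-\frac{W^2}{p}=\big(n+(n+1)k\epsilon\big)X^{n-2}-\epsilon^2\frac{G^2}{p}.\]
For $X>1$, we have $p\ge X^n(X-1)$ and $(X^n-1)^2<X^n\cdot nX^{n-1}(X-1)$. So $G^2/p<nk^2X^{n-2}$, and
\[W'-W^2/p>\sigma X^{n-2}.\]
If $F(X_1)=0$ for some $X_1>1$, integration by parts would give
\[0\le\int_1^{X_1}p\Big(F'+\frac{WF}{p}\Big)^2dX=\int_1^{X_1}\Big(\sigma X^{n-2}-W'+\frac{W^2}{p}\Big)F^2\,dX<0,\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
On $\CH^{n-1}$, the function $y=(1-|z|^2)/|1-z^1|^2$ satisfies $|\partial\log y|_h=1$ and $\Box_h\log y=-(n-1)$. Therefore
\[\Box_hy^s=s(s-n+1)\,y^s .\]
For small $\epsilon$, let $s$ be the positive root of $s(s-n+1)=\sigma$. By (\ref{sigma}),
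\[s=n+k\epsilon+O(\epsilon^2).\]
With $F$ from Lemma \ref{ode}, define
\[f=y^s\,F(x/x_0).\]
This function is smooth and positive on $E_\beta$, and it is harmonic by (\ref{separate}). Along $\{w=0\}$, where $dx=0$,
\[\frac14|\nabla\log f|^2=\frac{s^2}{1+\epsilon}=n^2+(2nk-n^2)\epsilon+O(\epsilon^2)=n^2+\frac{n^2}{2n+1}\,\epsilon+O(\epsilon^2).\]
This exceeds $n^2$ for all sufficiently small $\epsilon>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{Bl} J. S. Bland, \emph{The Einstein--K\"ahler metric on $\{|z|^2+|w|^{2p}<1\}$}, Michigan Math. J. \textbf{33} (1986), 209--220.

\bibitem{BG} C. P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem{Ca58} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

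\bibitem{Ca79} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem{CN} H.-D. Cao and L. Ni, \emph{Matrix Li--Yau--Hamilton estimates for the heat equation on K\"ahler manifolds}, Math. Ann. \textbf{331} (2005), 795--807.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{Ha} R. S. Hamilton, \emph{The Harnack estimate for the Ricci flow}, J. Differential Geom. \textbf{37} (1993), 225--243.

\bibitem{LW02} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. \textbf{62} (2002), 143--162.

\bibitem{LW05} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005), 43--74.

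\bibitem{LW09} P. Li and J. Wang, \emph{Connectedness at infinity of complete K\"ahler manifolds}, Amer. J. Math. \textbf{131} (2009), 771--817.

\bibitem{Liu} G. Liu, \emph{K\"ahler manifolds with Ricci curvature lower bound}, Asian J. Math. \textbf{18} (2014), 69--99; arXiv:1108.4232.

\bibitem{Mu} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. \textbf{83} (2009), 163--187.

\bibitem{MW} O. Munteanu and L. Wang, \emph{Gradient estimate for harmonic functions on K\"ahler manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8759--8791.

\bibitem{Tr} H. Tran, \emph{K\"ahler solitons, contact structures, and isoparametric functions}, arXiv:2310.11328.

\bibitem{Y} S. T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}
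\end{document}
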